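\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\title{A Thomason theorem for equivariant algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bb}{\mathbb}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\Cat}{\mathbf{Cat}^{\mathrm{perf}}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iy}{\infty}
\newcommand{\ol}{\overline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\Si}{\Sigma^\infty_+}
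\newcommand{\X}{\times}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rec}[thm]{Recollection}

\begin{document}
\maketitle

\begin{abstract}
The algebraic $K$-theory of a stable $\iy$-category with an action of a finite group $G$ is a spectral Mackey functor, and under Day convolution it is a module over the Swan $K$-theory of the sphere. We show that this is all the structure there is: the $\iy$-category of such modules is a localization of the $\iy$-category of stable $\iy$-categories with $G$-action, and Day convolution of modules is the derived tensor product of categories. We deduce that every genuine $G$-spectrum is the $K$-theory of a $G$-action if and only if $G$ is cyclic.
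\end{abstract}

\section{Introduction}

Let $G$ be a finite group acting on a small idempotent complete stable $\iy$-category $C$. The spectra $K(C^{hH})$, as $H$ runs over the subgroups of $G$, are related by restrictions and transfers. By work of Barwick \cite{Bar17} and Barwick, Glasman and Shah \cite{BGS}, they assemble into a spectral Mackey functor $K_G(C)$, which is to say a genuine $G$-spectrum; see also \cite{Mer}. The multiplicative structure of this construction is governed by Day convolution, and was one of the motives for Glasman's $\iy$-categorical version of it \cite{Gla}. The functor $K_G$ is lax symmetric monoidal, so its value on finite spectra with the trivial action is an $E_\iy$ ring $\Sw_G$, and every $K_G(C)$ is an $\Sw_G$-module. This ring is the \emph{Swan $K$-theory} of the sphere \cite{Mal}. Module structures of this kind have been the standard source of induction and descent theorems from Swan \cite{Swa} to Clausen, Mathew, Naumann and Noel \cite{CMNN}. One would like to know whether anything has been missed. Which spectral Mackey functors come from group actions?

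The purpose of this paper is to answer that question. We show in Theorem \ref{main} that
\[K_G : \Fun(BG, \Cat) \to \Mod_{\Sw_G}(\Sp^G)\]
is a Dwyer--Kan localization; in particular, every $\Sw_G$-module is the $K$-theory of a group action. On the categories that satisfy a K\"unneth formula, $K_G$ is symmetric monoidal and is still a localization. Both statements also hold for categories linear over a ring, ring spectrum or quasicompact quasiseparated scheme with $G$-action. In Section \ref{realize} we work out what this says about $G$-spectra. If $G$ is a $p$-group, then every $p$-complete genuine $G$-spectrum has the form $K_G(C)$ (Proposition \ref{complete}). Integrally, \emph{every genuine $G$-spectrum has the form $K_G(C)$ if and only if $G$ is cyclic} (Theorem \ref{cyclic}). The localization theorem isn't special to finite groups: Corollary \ref{general} gives a version for arbitrary topological groups and for the $K$-theory of functor categories. Our results concern modules, and we make no claim about realizing algebras by monoidal categories.

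The model for such statements is Thomason's theorem \cite{Tho} that connective spectra are a localization of symmetric monoidal categories, which Lenz \cite{Len} extended to actions of finite groups. For stable $\iy$-categories and $G = 1$, realization is due to Ramzi, Sosnilo and Winges \cite{RSW1}, who went on to prove that localizing motives are a localization of $\Cat$ \cite{RSW2}. Hilman and Ramzi \cite{HR} showed that every genuine $G$-spectrum is the $K$-theory of a \emph{$G$-stable category}. There the category attached to a subgroup $H$ is extra data, free to be chosen, and Theorem \ref{cyclic} shows that the answer changes when it is required to be $C^{hH}$.

The proofs in \cite{RSW1, RSW2, HR} build categories by Verdier quotients and filtered colimits, and homotopy fixed points have no reason to commute with either. We borrow from \cite{RSW2} the plan of applying Cisinski's homotopical algebra \cite{Cis} and then proving that the localization is stable, but we use fibrations where they use cofibrations. The new ingredient, constructed in Section \ref{transp}, is a path object and a suspension given by categories $B$ for which $(C \ot B)^{hH} \simeq C^{hH} \ot B$ for every $C$. The use of acyclic filtered objects there goes back to Grayson \cite{Gra} and Kasprowski and Winges \cite{KW}, and resolution by directed categories is a device of Efimov's \cite{Efi}.

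\section{The transparent path object}\label{transp}

\begin{ntn}
We write $\Cat$ for the $\iy$-category of small idempotent complete stable $\iy$-categories, which we'll often just call categories. It is symmetric monoidal, with unit the category $\one$ of finite spectra. Mapping spectra are denoted $\map$, and $K$ is nonconnective $K$-theory. We write $U$ for the universal localizing invariant that preserves filtered colimits. It is symmetric monoidal and satisfies $\map(U\one, UB) \simeq K(B)$ \cite{BGT13, BGT14}. We call $UB$ the \emph{motive} of $B$, and a functor inverted by $U$ a \emph{motivic equivalence}. Localizations of large $\iy$-categories are formed in a larger universe.
\end{ntn}

\begin{rec}\label{karoubi}
A functor $N \to Q$ in $\Cat$ with kernel $B$ is a \emph{Karoubi projection} if it identifies $Q$ with the idempotent completion of $N/B$; then $B \to N \to Q$ is a \emph{Karoubi sequence}. Karoubi projections are closed under composition and base change. Tensoring with a fixed category preserves fully faithful functors and Karoubi sequences. See \cite[Appendix A]{CDH} and \cite{BGT14}.
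\end{rec}

Let $I$ be a small $\iy$-category, let $E$ be an associative algebra in $\Fun(I, \Cat)$ for the pointwise tensor product, and let $\mc{K}$ be the $\iy$-category of left $E$-modules. The case to keep in mind is $I = BG$ and $E = \one$. The $\iy$-category $\mc{K}$ is tensored over $\Cat$, and limits, colimits and tensors are all computed pointwise on underlying categories. For $A \in \mc{K}$, let
\[\Ga_A : \mc{K} \to \Cat\]
be the right adjoint of $A \ot -$. Thus $\Ga_A(C)$ is the category of morphisms from $A$ to $C$. By a \emph{directed union} we mean a colimit over a directed poset whose transition functors are pointwise fully faithful.

\begin{dfn}
An object $A \in \mc{K}$ is \emph{finitely generated} if $\Ga_A$ preserves directed unions.
\end{dfn}

In this case $\Ga_A$ preserves direct sums, which are directed unions of finite products.

\begin{obs}\label{examples}
Let $I = BG$ for a topological group $G$, and let $H$ be a subgroup. If $A$ is the free $E$-module on the left Kan extension of $\one$ along $BH \to BG$, then $\Ga_A(C) = C^{hH}$. This $A$ is finitely generated, because a homotopy fixed point belongs to the fixed points of an invariant full subcategory as soon as its underlying object lies in that subcategory. For the same reason, if $\mc{K} = \Cat$ then $\Perf(R)$ is finitely generated for every ring spectrum $R$. Neither kind of object is usually compact.
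\end{obs}

\begin{dfn}
A category $B$ is \emph{transparent} if the canonical functor
\[\alpha_B : \Ga_A(C) \ot B \to \Ga_A(C \ot B)\]
is an equivalence for every $\mc{K}$ as above, every finitely generated $A \in \mc{K}$ and every $C \in \mc{K}$.
\end{dfn}

Transparent categories are evidently closed under tensor products and directed unions. We have two more ways of producing them. Call a family of objects $(x_i)$ indexed by a poset \emph{exceptional} if all the spectra $\map(x_i, x_j)$ are finite, $\map(x_i, x_i) \simeq \bb{S}$ via the identity, and $\map(x_i, x_j) = 0$ unless $j \leq i$.

\begin{lem}\label{exceptional}
If $N$ is generated as a thick subcategory by an exceptional family $(x_i)_{i \in J}$, then $N$ is transparent, and the $x_i$ induce an equivalence $\bigoplus_J U\one \simeq UN$.
\end{lem}

\begin{proof}
By passing to directed unions and refining the order, we may assume that $J = \{1 < \cdots < n\}$. The claim about $UN$ is then additivity for semiorthogonal decompositions. Let $R_i(z)$ be the cofiber of $\map(x_i, z) \ot x_i \to z$. The composite $R_n \cdots R_1$ is zero, which exhibits the identity of $N$ as a finite extension of functors of the form $\map(y, -) \ot x_i$. So $N$ is smooth. It is also proper, and hence dualizable in $\Cat$ \cite[Theorem 3.7]{BGT13}. Now $\alpha_N$ is an equivalence, since its source and target both represent the functor $B \mapsto \Map_\mc{K}(A \ot B \ot N^\vee, C)$.
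\end{proof}

\begin{lem}\label{kernel}
Let $B \to N \to Q$ be a Karoubi sequence. If $N$ is transparent and $Q$ is a full subcategory of a transparent category $N'$, then $B$ is transparent.
\end{lem}

\begin{proof}
The composite of $\alpha_Q$ with $\Ga_A(C \ot Q) \to \Ga_A(C \ot N')$ is the fully faithful functor $\Ga_A(C) \ot Q \to \Ga_A(C) \ot N'$, so the kernel of $\alpha_Q$ is zero. By Recollection \ref{karoubi}, $\Ga_A(C) \ot B$ is the kernel of $\Ga_A(C) \ot N \to \Ga_A(C) \ot Q$, and $\alpha_N$ therefore identifies it with the kernel of $\Ga_A(C \ot N) \to \Ga_A(C \ot Q)$. Since $\Ga_A$ preserves limits, this is $\Ga_A(C \ot B)$.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{path}
There is a transparent category $\Pi$ and a factorization of the diagonal
\[\one \longrightarrow \Pi \xrightarrow{(d_0, d_1)} \one \X \one\]
as a motivic equivalence followed by a Karoubi projection.
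\end{prop}

To make a functor out of a category with an exceptional family into a Karoubi projection, we'll have to add infinitely many generators, and each of them adds a summand to the motive. We'll cancel these summands by enlarging the target as well. The following small piece of linear algebra lets us do both at once.

\begin{obs}\label{gadget}
Let $M = \bb{S} \oplus \Sigma\bb{S}$, so that $M \ot M = \bb{S} \oplus \Sigma\bb{S} \oplus \Sigma\bb{S} \oplus \Sigma^2\bb{S}$. The endomorphism of $M \ot M$ which is zero on one copy of $\Sigma\bb{S}$ and the identity on the other three summands has fiber $M$. So we have a cofiber sequence
\[M \xrightarrow{f_1} M \ot M \xrightarrow{f_2} M \ot M \xrightarrow{f_3} \Sigma M.\]
For $k = 1, 2, 3$, the sequence $0 \to \bullet \xrightarrow{f_k} \bullet \to 0$ is a three-step filtration of the zero spectrum. Its successive cofibers are $M \ot a_{1k}$, $M \ot a_{2k}$ and $M \ot a_{3k}$, where
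\[(a_{ik}) = \begin{pmatrix} \bb{S} & M & M \\ M & \Sigma\bb{S} & \Sigma M \\ \Sigma M & \Sigma M & \Sigma^2\bb{S} \end{pmatrix}.\]
The matrix of Euler characteristics $\chi(a_{ik})$ is $\mathrm{diag}(1, -1, 1)$, which is invertible.
\end{obs}

\begin{proof}[Proof of Proposition \ref{path}]
Let $V = \bigoplus_{j \geq -1} \one$, and let $e_j$ be the sphere in the $j$th summand. Write $V = V' \X V''$, where $V' = \one \X \one$ is generated by $e_{-1}$ and $e_0$, and $V''$ by the remaining $e_j$. Choose integers $r(b)$ for $b \geq 0$, with $-1 \leq r(b) \leq 3b$, such that every integer $j \geq -1$ occurs infinitely often. Define objects of $V$ by $y_0 = e_{-1} \oplus e_0$ and, for $b \geq 0$,
\[y_{3b+1} = e_{r(b)} \oplus \bigoplus_{k=1}^3 a_{1k} \ot e_{3b+k}, \qquad y_{3b+i} = \bigoplus_{k=1}^3 a_{ik} \ot e_{3b+k} \quad (i = 2, 3).\]
Let $N$ be the category of eventually constant sequences $0 = X_{-1} \to X_0 \to X_1 \to \cdots$ in $V$, equipped with finite spectra $c_i$, almost all zero, and equivalences $X_i/X_{i-1} \simeq c_i \ot y_i$. Formally, $N$ is the pullback of the associated graded functor along
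\[\bigoplus_{i \geq 0} (- \ot y_i) : \bigoplus_{i \geq 0} \one \to \bigoplus_{i \geq 0} V.\]
Let $p : N \to V$ take a sequence to its eventual value.

Let $x_i \in N$ be the sequence that is $0$ before position $i$ and $y_i$ from then on, with $c_i = \bb{S}$. The truncations of any object of $N$ filter it with cofibers $c_i \ot x_i$, so the $x_i$ generate $N$. Computing mapping spectra in the pullback, we find
\[\map_N(x_i, x_j) \simeq \begin{cases} \map_V(y_i, y_j) & \text{if } j < i, \\ \bb{S} & \text{if } j = i, \\ 0 & \text{if } j > i, \end{cases}\]
where the first equivalence is induced by $p$. So the $x_i$ are an exceptional family, and $N$ is transparent. Moreover, if $N_{\leq n}$ and $N_{>n}$ are the thick subcategories generated by the $x_i$ with $i \leq n$ and with $i > n$, then
\begin{equation}\label{lift}
p : \map_N(Z, X) \xrightarrow{\sim} \map_V(pZ, pX) \qquad \text{for } Z \in N_{>n},\ X \in N_{\leq n}.
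\end{equation}

We claim that $p$ is a Karoubi projection. For each $b$ there is an object $z_b \in N$ with $c_{3b+1} = c_{3b+2} = c_{3b+3} = M$ and all other $c_i$ zero, defined as follows. Its component along $e_{3b+k}$ is the $k$th filtration of Observation \ref{gadget}, placed in positions $3b+1$, $3b+2$ and $3b+3$. Its component along $e_{r(b)}$ is $M$ from position $3b+1$ on. Thus $pz_b = M \ot e_{r(b)}$. Since $r$ takes each value infinitely often, and each $v \in V$ is a finite sum of objects $v_j \ot e_j$, it follows that for every $v \in V$ and every $n$ there is a $Z \in N_{>n}$ with
\[pZ \simeq M \ot v = v \oplus \Sigma v.\]
In particular, every object of $V$ is a retract of one in the image of $p$.

Now let $X, Y \in N_{\leq n}$ and let $f : pX \to pY$ be a map. Choose $Z \in N_{>n}$ with an equivalence $pZ \simeq pX \oplus \Sigma pX$. By \eqref{lift}, this equivalence lifts to a map $w : Z \to X \oplus \Sigma X$, and $(f, 0)$ lifts to a map $g : Z \to Y$. The map $w$ is invertible in $N/\ker p$, and the restriction of $gw^{-1}$ to $X$ lifts $f$. So $N/\ker p \to V$ is full on homotopy categories, and it is conservative by construction. Such an exact functor is also faithful: if it kills $h : X \to Y$, then $Y \to \mathrm{cofib}(h)$ acquires a retraction, which can be lifted and shows that $h = 0$. This proves the claim.

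Define $\Pi$ to be the kernel of the Karoubi projection $N \to V \to V''$. It is transparent by Lemmas \ref{exceptional} and \ref{kernel}. The functor $\Pi \to V'$ is a base change of $p$, so it is a Karoubi projection, and $x_0 : \one \to \Pi$ lifts the diagonal. Finally, consider the fiber sequence
\[U\Pi \to UN = \bigoplus_{i \geq 0} U\one \to UV'' = \bigoplus_{j \geq 1} U\one.\]
The second map is given by the Euler characteristics of the components of the $y_i$. For each $b$ it takes the summands $1 \leq i \leq 3b$ to the summands $1 \leq j \leq 3b$ by a block triangular matrix with diagonal blocks $\mathrm{diag}(1, -1, 1)$. It is therefore an equivalence on the sum over $i \geq 1$, and $x_0 : U\one \to U\Pi$ is an equivalence.
\end{proof}

\begin{prop}\label{loops}
There are transparent categories $L$, $P$ and $L'$, a Karoubi sequence $L \to P \to \one$ with $UP = 0$, and a motivic equivalence $\one \to L' \ot L$.
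\end{prop}

\begin{proof}
Let $P$ be the kernel of $d_0 : \Pi \to \one$. Since $d_0$ is both a Karoubi projection and a motivic equivalence, $UP = 0$. The functor $d_1 : P \to \one$ is a base change of $(d_0, d_1)$, hence a Karoubi projection; let $L$ be its kernel. Both $P$ and $L$ are transparent by Lemma \ref{kernel}, and $UL \simeq \Sigma^{-1}U\one$.

Next we show that every category $Q$ receives a Karoubi projection from a transparent category with zero motive. Every small $\iy$-category is a localization of a poset (\cite{BK}, \cite[\S 6.3.7]{Ker}), so choose a localization $J \to Q$ with $J$ a poset. Each of the inclusions
\[\mathrm{Ind}(Q) = \Fun^{\mathrm{ex}}(Q^\op, \Sp) \subseteq \Fun(Q^\op, \Sp) \subseteq \Fun(J^\op, \Sp)\]
is the inclusion of the right orthogonal of a set of compact objects. Their left adjoints therefore give a Karoubi projection $N_J \to Q$, where $N_J$ is the category of compact objects of $\Fun(J^\op, \Sp)$. The representable functors are an exceptional family generating $N_J$, so $P \ot N_J \to N_J \to Q$ does the job.

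Choose such a projection onto $Q$, with kernel $Q'$, and then such a projection onto $Q'$, with kernel $Q''$. Since $Q'$ is a full subcategory of a transparent category, $Q''$ is transparent by Lemma \ref{kernel}, and $UQ'' \simeq \Sigma^{-2}UQ$.

By the Eilenberg swindle, the quotient of the category of $\aleph_1$-compact spectra by $\one$ has motive $\Sigma U\one$. Take $Q$ to be its third tensor power and put $L' = Q''$. Then there is an equivalence $U\one \to U(L' \ot L)$. This is a class in $K_0(L' \ot L)$, so it's the class of an object, and that object is the required functor $\one \to L' \ot L$.
\end{proof}

\section{The localization theorem}\label{local}

We keep the $\iy$-category $\mc{K}$ of the previous section. We'll need to localize it in three slightly different ways, so it pays to be axiomatic.

\begin{dfn}
A morphism of $\mc{K}$ is a \emph{fibration} if it is a finite composite of base changes of morphisms $C \ot q$, where $C \in \mc{K}$ and $q$ is a Karoubi projection between transparent categories. A functor $h$ from $\mc{K}$ to a presentable stable $\iy$-category is a \emph{homology theory} if
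\begin{enumerate}[(a)]
\item $h$ preserves direct sums;
\item for each fibration $C \to D$ with kernel $F$, the sequence $hF \to hC \to hD$ is a fiber sequence;
\item $h$ inverts $C \ot w$ for each $C \in \mc{K}$ and each motivic equivalence $w$ between transparent categories.
\end{enumerate}
\end{dfn}

A fibration has the same kernel as any of its base changes, so a homology theory preserves pullbacks along fibrations.

\begin{lem}\label{theories}
If $A$ is finitely generated, then $K\Ga_A$ is a homology theory. So is any functor that preserves filtered colimits and takes pointwise Karoubi sequences to fiber sequences.
\end{lem}

\begin{proof}
For a functor $q$ between transparent categories, $\Ga_A(C \ot q) \simeq \Ga_A(C) \ot q$. This gives (c) for $K\Ga_A$. Since $\Ga_A$ preserves pullbacks, it also shows that $\Ga_A$ takes fibrations to Karoubi projections, which gives (b). We've already noted that $\Ga_A$ preserves sums. If $h$ is as in the second statement, then (a) is clear, (b) holds because fibrations are pointwise Karoubi projections, and (c) holds because $h(C \ot -)$ factors through $U$.
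\end{proof}

\begin{thm}\label{localization}
Let $\mc{H}_0$ and $\mc{H}$ be collections of homology theories. Let $\mc{K}_0 \subseteq \mc{K}$ be the full subcategory on which all members of $\mc{H}_0$ vanish, and let $W$ be the class of morphisms of $\mc{K}_0$ inverted by all members of $\mc{H}$. Write
\[\ga : \mc{K}_0 \to \mc{M} = \mc{K}_0[W^{-1}]\]
for the localization.
\begin{enumerate}[(i)]
\item $\mc{M}$ is stable and has small sums. Each homology theory $h$ that inverts $W$ induces an exact functor $\ol{h}$ on $\mc{M}$ that preserves sums.
\item If $A \in \mc{K}_0$ is finitely generated and $K\Ga_A$ inverts $W$, then $\ga A$ is compact, and the class $[\id_A] \in K_0\Ga_A(A)$ induces a natural equivalence
\[\map_\mc{M}(\ga A, \ga C) \simeq K\Ga_A(C).\]
\end{enumerate}
\end{thm}

\begin{proof}
First we check that $\mc{K}_0$ is an $\iy$-category with weak equivalences and fibrations in the sense of \cite[Definition 7.4.12]{Cis}, in which every object is fibrant. The map $C \to 0$ is the fibration $C \ot (\one \to 0)$. The subcategory $\mc{K}_0$ is closed under pullbacks along fibrations, since homology theories preserve them. A fibration in $\mc{K}_0$ belongs to $W$ exactly when the members of $\mc{H}$ vanish on its kernel, so trivial fibrations are stable under base change. Given $f : C \to D$ in $\mc{K}_0$, form the pullback $C' = C \X_D (D \ot \Pi)$ using $d_0$, and factor $f$ as
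\[C \to C' \to C \X D \to D.\]
The second map is a base change of $D \ot (d_0, d_1)$ and the third is a base change of $C \to 0$, so their composite is a fibration. The first map is a section of the fibration $C' \to C$, whose kernel $D \ot P$ is killed by every homology theory. Hence $C' \in \mc{K}_0$ and $C \to C'$ is in $W$.

By \cite[Proposition 7.5.6]{Cis}, $\mc{M}$ has finite limits, and $\ga$ preserves the final object and pullbacks along fibrations. For any set $J$, the direct sum $\mc{K}_0^J \to \mc{K}_0$ is left adjoint to the diagonal, and both functors preserve weak equivalences. The adjunction therefore passes to localizations, and the localization of $\mc{K}_0^J$ is $\mc{M}^J$ by \cite[Proposition 7.7.1]{Cis}. So $\mc{M}$ has small sums and $\ga$ preserves them. In particular $\mc{M}$ is pointed.

The fibration $C \ot P \to C$ has kernel $C \ot L$. Thus Proposition \ref{loops} gives, for every homology theory $h$, natural equivalences
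\[h(C \ot L) \simeq \Omega h(C), \qquad h(C) \simeq h(C \ot L' \ot L) \simeq \Omega h(C \ot L').\]
It follows that $- \ot L$ and $- \ot L'$ preserve $\mc{K}_0$ and $W$, and so induce endofunctors of $\mc{M}$. These are mutually inverse, thanks to the motivic equivalence $\one \to L' \ot L \simeq L \ot L'$. The first of them is the loop functor of $\mc{M}$, because $\ga(C \ot P) \simeq 0$. Hence $\mc{M}$ is stable \cite[Corollary 1.4.2.27]{HA}. If $h$ inverts $W$, then $\ol{h}$ preserves sums, zero objects and the pullback squares defining loops, so it is exact \cite[Proposition 1.4.2.13]{HA}. This proves (i).

For (ii), the class $[\id_A]$ gives a transformation of exact functors
\[\eta : \map_\mc{M}(\ga A, -) \to \ol{K\Ga_A}\]
with $\eta(\ga f) = [f]$ for each $f : A \to C$. Every object of the stable $\iy$-category $\mc{M}$ has the form $\ga C$, so it's enough to show that $\eta$ is bijective on $\pi_0$ at such objects.

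Let $\Ar = \Fun(\Delta^1, \one)$, which is transparent by Lemma \ref{exceptional}, and let $s, t, c : C \ot \Ar \to C$ be the source, target and cofiber. Every homology theory inverts $(s, c) : C \ot \Ar \to C \X C$. So $C \ot \Ar$ lies in $\mc{K}_0$, and $(\ga s, \ga c)$ is an equivalence. The components of its inverse are induced by $x \mapsto (x = x)$ and $x \mapsto (0 \to x)$. Both of these are sections of $t$, so that
\[\ga t = \ga s + \ga c.\]
Now a cofiber sequence $f' \to f \to f''$ in $\Ga_A(C)$ is an object of $\Ga_A(C) \ot \Ar \simeq \Ga_A(C \ot \Ar)$, which is to say a morphism $A \to C \ot \Ar$. Hence $\ga f = \ga f' + \ga f''$, and $[f] \mapsto \ga f$ defines a homomorphism
\[\theta : K_0\Ga_A(C) \to \pi_0\map_\mc{M}(\ga A, \ga C)\]
with $\eta\theta = \id$. It is natural for morphisms of $\mc{K}_0$, and therefore for all morphisms in the homotopy category of $\mc{M}$. So $\theta\eta$ is a natural endomorphism of a corepresentable functor which fixes $\id_{\ga A}$, and it is the identity by the Yoneda lemma. Lastly, $\ga A$ is compact because $\ol{K\Ga_A}$ preserves sums.
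\end{proof}

\begin{cor}\label{general}
Let $\mc{A}$ be a set of finitely generated objects of $\mc{K}$, and let $W$ be the class of morphisms inverted by $K\Ga_A$ for all $A \in \mc{A}$. Then $\mc{K}[W^{-1}]$ is the $\iy$-category of modules over a spectral category with object set $\mc{A}$ and mapping spectra $K\Ga_A(A')$. The localization functor takes $C$ to the module $A \mapsto K\Ga_A(C)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{localization} with $\mc{H}_0$ empty. The objects $\ga A$ are compact and mapping spectra out of them are small. So modules over their spectral category embed in $\mc{M}$, and the embedding has the right adjoint $\ga C \mapsto (K\Ga_A(C))_A$. This adjoint is conservative, since if it kills $\ga C$ then $C \to 0$ is in $W$.
\end{proof}

By Observation \ref{examples}, this applies to the functors $K(C^{hH})$ for any set of subgroups of any topological group. It also applies to the functors $K(\Fun^{\mathrm{ex}}(\Perf(R), C))$ for any set of ring spectra $R$, which include the $K$-theory of endomorphisms and of automorphisms.

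\section{The Swan Green functor and Day convolution}

From now on $G$ is a finite group, $I = BG$, and $E$ is a commutative algebra, so that $\mc{K} = \Mod_E(\Fun(BG, \Cat))$ is symmetric monoidal under $\ot_E$. We call $E$ \emph{rigid} if every object of its underlying category is dualizable. This holds for $\one$, and for the perfect modules over an $E_\iy$ ring or a quasicompact quasiseparated scheme with $G$-action.

\begin{rec}
Let $\Span_G$ be the $\iy$-category of finite $G$-sets and spans, with the symmetric monoidal structure given by products of $G$-sets. Each of its objects is dualizable. The $\iy$-category $\Sp^G$ of genuine $G$-spectra is the $\iy$-category of product-preserving functors $\Span_G^\op \to \Sp$, and its smash product is the localization of Day convolution; see \cite{GM, Bar17, BGS} and \cite[Appendix A]{CMNN}. The stable Yoneda functor $\Si : \Span_G \to \Sp^G$ is symmetric monoidal, and $\map(\Si X, F) \simeq F(X)$.

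Since $\Cat$ is semiadditive, $X \mapsto E[X] = \bigoplus_X E$ is a symmetric monoidal functor $\Span_G \to \mc{K}$ preserving finite sums. Equivariant $K$-theory is defined by
\[K_G(C)(X) = K\Ga_{E[X]}(C) \simeq K\big((E[X]^\vee \ot_E C)^{hG}\big),\]
so that $K_G(C)(G/H) \simeq K(C^{hH})$. The right hand side is a lax symmetric monoidal functor of the pair $(X, C)$. By the universal property of Day convolution (\cite{Gla}, \cite[\S 2.2.6]{HA}), $K_G : \mc{K} \to \Sp^G$ is lax symmetric monoidal, and so it lifts to a lax symmetric monoidal functor
\[K_G : \mc{K} \to \Mod_{K_G(E)}(\Sp^G).\]
\end{rec}

The objects $E[X]$ are finitely generated by Observation \ref{examples}, so $K_G$ is a homology theory by Lemma \ref{theories}. The maps
\[\Map_{\Span_G}(Y, X) \to \Map_\mc{K}(E[Y], E[X]) \to \Omega^\iy K\Ga_{E[Y]}(E[X])\]
give a map $u_X : \Si X \to K_G(E[X])$, natural in $X$, which classifies $[\id_{E[X]}]$.

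\begin{lem}\label{projection}
For each $D \in \mc{K}$, multiplication by $u_X$ is an equivalence
\[\Si X \ot K_G(D) \to K_G(E[X] \ot_E D).\]
In particular, $u_X$ exhibits $K_G(E[X])$ as the free $K_G(E)$-module on $\Si X$.
\end{lem}

\begin{proof}
By duality, the value of the source at $Y$ is $K_G(D)(X^\vee \ot Y)$. Under this identification, a class $m$ corresponds to the restriction of $\id_X \ot m$ along the coevaluation $Y \to X \ot X^\vee \ot Y$. On homotopy groups, the map in question is therefore induced by the functor
\[\Ga_{E[X^\vee \ot Y]}(D) \to \Ga_{E[Y]}(E[X] \ot_E D)\]
that tensors with $\id_{E[X]}$ and restricts along the coevaluation. This functor is an equivalence by duality in $\mc{K}$.
\end{proof}

\begin{lem}\label{cells}
In the situation of Theorem \ref{localization}, suppose that $K_G \in \mc{H}$ and that $\mc{K}_0$ contains all the $E[X]$. Let $\mc{M}' \subseteq \mc{M}$ be the localizing subcategory generated by the $\ga E[X]$. Then $\ol{K}_G$ restricts to an equivalence $\mc{M}' \simeq \Mod_{K_G(E)}(\Sp^G)$. If $\mc{H} = \{K_G\}$, then $\mc{M}' = \mc{M}$.
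\end{lem}

\begin{proof}
By Lemma \ref{projection}, $\ol{K}_G$ induces a natural map
\[\map_\mc{M}(\ga E[X], \ga C) \to \map_{K_G(E)}(K_G(E[X]), K_G(C)) \simeq K\Ga_{E[X]}(C).\]
It takes the identity to $[\id_{E[X]}]$, so it is the equivalence of Theorem \ref{localization}(ii). Since $\ol{K}_G$ is exact and preserves sums, it induces an equivalence on $\map(Z', Z)$ for all $Z' \in \mc{M}'$ and $Z \in \mc{M}$. The image of $\mc{M}'$ is then a localizing subcategory containing the free modules on the $\Si X$, so it is everything.

For the last statement, given $Z \in \mc{M}$, choose $Z' \in \mc{M}'$ with $\ol{K}_G Z' \simeq \ol{K}_G Z$ and lift the equivalence to a map $Z' \to Z$. Its cofiber has the form $\ga C$ with $K_G(C) = 0$. If $\mc{H} = \{K_G\}$, this forces $\ga C \simeq 0$.
\end{proof}

For the multiplicative statement we need one more fact about tensor products.

\begin{lem}\label{tensor}
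Suppose $E$ is rigid and $D \in \mc{K}$. Then $- \ot_E D$ preserves pullbacks along Karoubi projections. Consequently, if $h$ is a homology theory then so is $h(- \ot_E D)$.
\end{lem}

\begin{proof}
The first statement can be checked after forgetting the action of $G$. An $E$-module has mapping objects $\hom(c, c')$ in $\mathrm{Ind}(E)$. By rigidity, the functor $\hom(c, -)$ on Ind-objects is $\mathrm{Ind}(E)$-linear and preserves colimits, which gives
\[\hom(c \ot d, c' \ot d') \simeq \hom(c, c') \ot \hom(d, d');\]
compare \cite[\S 4]{HSS}. Thus $- \ot_E D$ preserves fully faithful functors as well as cofibers, and so it preserves Karoubi sequences.

Let $C_1 \to C_0$ be a Karoubi projection with kernel $F$, and let $C_2 \to C_0$ be arbitrary. Mapping objects in a pullback are pullbacks, so the displayed formula shows that
\[(C_1 \X_{C_0} C_2) \ot_E D \to (C_1 \ot_E D) \X_{C_0 \ot_E D} (C_2 \ot_E D)\]
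is fully faithful on generators, and hence fully faithful. Both sides map to $C_2 \ot_E D$ by Karoubi projections with kernel $F \ot_E D$. The image is thus a thick subcategory which contains the kernel and generates the quotient, so it is everything. It follows that $- \ot_E D$ preserves fibrations and their kernels. It also commutes with sums and with the action of $\Cat$.
\end{proof}

\begin{dfn}
An object $C \in \mc{K}$ is a \emph{K\"unneth category} if
\[K_G(C) \ot_{K_G(E)} K_G(D) \to K_G(C \ot_E D)\]
is an equivalence for every $D \in \mc{K}$.
\end{dfn}

K\"unneth categories include $E$ and are closed under $\ot_E$, and the restriction of $K_G$ to them is symmetric monoidal.

\begin{thm}\label{main}
Let $G$ be a finite group and let $E$ be a commutative algebra in $\Fun(BG, \Cat)$.
\begin{enumerate}[(i)]
\item The functor
\[K_G : \Mod_E(\Fun(BG, \Cat)) \to \Mod_{K_G(E)}(\Sp^G)\]
exhibits its target as the localization of its source at the morphisms $C \to D$ for which $K(C^{hH}) \to K(D^{hH})$ is an equivalence for all $H \leq G$. In particular, it is essentially surjective.
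\item If $E$ is rigid, then the restriction of $K_G$ to K\"unneth categories is a symmetric monoidal localization onto the same target.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply Lemma \ref{cells} with $\mc{H} = \{K_G\}$ and $\mc{H}_0$ empty. For (ii), let $h_D(C)$ be the cofiber of the map $K_G(C) \ot_{K_G(E)} K_G(D) \to K_G(C \ot_E D)$. By Lemma \ref{tensor}, $h_D$ is a homology theory. If we take $\mc{H}_0$ to consist of all the $h_D$, then $\mc{K}_0$ is the $\iy$-category of K\"unneth categories. It contains the $E[X]$ by Lemma \ref{projection}, so Lemma \ref{cells} applies again.
\end{proof}

\section{The realizable $G$-spectra}\label{realize}

We now take $E = \one$ and write $\Sw_G = K_G(\one)$. Call a genuine $G$-spectrum \emph{realizable} if it is equivalent to $K_G(C)$ for some $C \in \Fun(BG, \Cat)$. By Theorem \ref{main}, this happens exactly when it admits the structure of an $\Sw_G$-module.

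\begin{prop}\label{complete}
Every $G$-spectrum that is complete at the augmentation ideal of the Burnside ring is realizable. If $G$ is a $p$-group, then every $p$-complete $G$-spectrum is realizable.
\end{prop}

\begin{proof}
The underlying $E_\iy$ ring of $\Sw_G$ is $K(\bb{S})$ with the trivial action. The trace $K(\bb{S}) \to \THH(\bb{S}) = \bb{S}$ is an $E_\iy$ map \cite{BGT14}, so by adjunction it gives an $E_\iy$ map $\Sw_G \to F(EG_+, \bb{S}_G)$. Let $\Lambda$ be either of the completion functors in the statement. By the Segal conjecture \cite{Car}, $\Lambda$ inverts $\bb{S}_G \to F(EG_+, \bb{S}_G)$. We obtain an $E_\iy$ map $\Sw_G \to \Lambda\bb{S}_G$, and every complete $G$-spectrum is a module over $\Lambda\bb{S}_G$.
\end{proof}

Without completion, the answer depends on the group.

\begin{thm}\label{cyclic}
Every genuine $G$-spectrum is realizable if and only if $G$ is cyclic. If $G$ is not cyclic, then $\bb{S}_G$ is not realizable.
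\end{thm}

For instance, if $G$ is cyclic and $Y$ is any spectrum at all, there is a category $C$ with $G$-action such that $K(C^{hG}) \simeq Y$ and $K(C^{hH}) = 0$ for every proper subgroup $H$.

We start with the obstruction, which is an induction argument of the kind used in \cite{CMNN}. Since the geometric fixed points of $\bb{S}_G$ are $\bb{S}$, the following proposition proves the second sentence of the theorem.

\begin{prop}
Suppose $G$ is not cyclic. Let $\ell$ be a prime not dividing $|G|$, and let $T(m)$ be a telescope of height $m \geq 2$ at $\ell$. Then $\Phi^G K_G(C)$ is $T(m)$-acyclic for every $C$.
\end{prop}

\begin{proof}
It's enough to treat the ring $\Phi^G\Sw_G$. Let $D = \Fun(BG, \one)$ and $D_\ell = \Fun(BG, \Perf(\bb{S}_\ell))$, where $\bb{S}_\ell$ is the $\ell$-complete sphere. As $\ell$ doesn't divide $|G|$, we have $D_\ell \simeq \Perf(\bb{S}_\ell[G])$. The category $D$ is the directed union of the thick subcategories generated by objects $Y$ having $\bb{S}[G]$ as a summand. For such a $Y$, the object $\bb{S}_\ell \ot Y$ generates $D_\ell$, and the map of endomorphism rings
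\[(Y^\vee \ot Y)^{hG} \to (\bb{S}_\ell \ot Y^\vee \ot Y)^{hG}\]
is an equivalence mod $\ell$. The purity theorem \cite{LMMT, CMNN} says that $K$ takes $T(m) \oplus T(m-1)$-equivalences of ring spectra to $T(m)$-equivalences. Hence $K(D) \to K(D_\ell)$ is a $T(m)$-equivalence.

Let $x$ be the element of the Burnside ring whose mark is $|G|$ at $G$ and $0$ at every proper subgroup. Since $G$ is not cyclic, the permutation character of $x$ vanishes. Projective $\bb{Z}_\ell[G]$-modules are determined by their characters \cite[\S 16.1]{Ser}, so $x$ maps to zero in $K_0(D_\ell) = K_0(\bb{Z}_\ell[G])$, and therefore in $\pi_0 L_{T(m)}K(D)$. But the map $K(D) = (\Sw_G)^G \to \Phi^G\Sw_G$ takes $x$ to $|G|$. So $|G| = 0$ in the $\ell$-local ring $L_{T(m)}\Phi^G\Sw_G$, which must be zero.
\end{proof}

For cyclic groups we'll use a twisted form of topological Hochschild homology, due to Lindenstrauss and McCarthy \cite{LM}, in the form given in \cite[\S 7]{CLMPZ}.

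\begin{lem}\label{thh}
If $G$ is cyclic, there is a homology theory $\tau : \Fun(BG, \Cat) \to \Sp^G$ with equivalences $\tau(\one[X]) \simeq \Si X$, natural for maps of finite $G$-sets.
\end{lem}

\begin{proof}
Let $g$ generate $G$, and let $n = |G|$. By \cite[Theorem 4.23]{BGT13} and the rectification of diagrams \cite[Proposition 1.3.4.25]{HA}, $\Fun(BG, \Cat)$ is obtained from cofibrant spectral categories with a strict $G$-action by inverting the Morita equivalences. Given such a category $\mc{C}$, enriched in orthogonal spectra, let $\tau(\mc{C})$ be the $n$-fold $\THH$ of $\mc{C}$ with coefficients in the bimodule $\mc{C}(-, g-)$. This is the realization of the simplicial orthogonal $G$-spectrum
\[[k] \mapsto \bigvee_{(c_{i,j})} \ \bigwedge_{i \in \bb{Z}/n} \mc{C}(c_{i,0}, c_{i,1}) \wedge \cdots \wedge \mc{C}(c_{i,k}, g c_{i+1,0}),\]
where the wedge runs over all arrays of objects and the generator acts by rotating $i$.

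Let $H \leq G$ have index $d$. Only the arrays fixed by $H$ contribute to $\Phi^H$, and the corresponding summands are norms from the trivial group to $H$. So the norm diagonal \cite[Appendix B]{HHR} identifies $\Phi^H\tau(\mc{C})$ with the $d$-fold $\THH$, and unwinding the latter gives a natural equivalence
\[\Phi^H\tau(\mc{C}) \simeq \THH(\mc{C}; \mc{C}(-, g^d-));\]
see \cite[\S 7]{CLMPZ}. The right hand side is the trace of $g^d$. It is Morita invariant, preserves filtered colimits, and takes equivariant Karoubi sequences to fiber sequences (\cite{BM}, \cite[\S 3]{HSS}). The functors $\Phi^H$ preserve colimits and are jointly conservative, so $\tau$ has the same three properties, and Lemma \ref{theories} applies.

The category $\one[X]$ is presented by the spectral category with object set $X$, endomorphism spectra $\bb{S}$, and no other maps. For this category the simplicial object above is constant, with one sphere for each sequence $(c_i)$ satisfying $c_i = gc_{i+1}$. These sequences form a $G$-set naturally isomorphic to $X$.
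\end{proof}

We haven't said what $\tau$ does to transfers. The next lemma shows that we don't need to.

\begin{lem}\label{endo}
Let $G$ be any finite group, and let $\Theta : \Sp^G \to \Sp^G$ preserve colimits. If $\Theta \circ \Si \simeq \Si$ as functors on the orbit category, then $\Theta$ is an equivalence.
\end{lem}

\begin{proof}
The given equivalence extends by colimits to all $G$-spaces. Write $[Y, Z] = \map(\Si Y, \Si Z)$. Then $\Theta$ induces an endomorphism $\theta_{Y,Z}$ of $[Y, Z]$, natural in the $G$-spaces $Y$ and $Z$, which commutes with the tautological map from $\Si\Map_G(Y, Z)$. As the orbits are compact generators of $\Sp^G$, it's enough to show that $\theta_{Y,Z}$ is an equivalence when $Y$ and $Z$ are orbits.

Suppose inductively that this holds for orbits with isotropy in a family $\mc{F}$. By taking colimits, first in $Z$ and then in $Y$, it holds for all $G$-spaces with isotropy in $\mc{F}$. Let $H$ be minimal among subgroups not in $\mc{F}$, and put $Z = G/H$ and $Z' = E\mc{F} \X Z$. Let $O$ be an orbit with isotropy in $\mc{F}$. Then $\Si O$ is both induced and coinduced from a subgroup on which $Z' \to Z$ is an equivalence, so
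\[[O, Z'] \simeq [O, Z] \quad \text{and} \quad [Z, O] \simeq [Z', O].\]
Hence $\theta_{O,Z}$ and $\theta_{Z,O}$ are equivalences. So is $\theta_{Z,Z'}$, because $Z'$ is a colimit of such orbits $O$ and $\Si Z$ is compact. Finally, the cofiber of $[Z, Z'] \to [Z, Z]$ is $\Phi^H\Si Z = \Si Z^H$, and the tautological map splits it off:
\[[Z, Z] \simeq [Z, Z'] \oplus \Si\Map_G(Z, Z).\]
In these terms $\theta_{Z,Z}$ is $\theta_{Z,Z'} \oplus \id$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
It remains to treat cyclic $G$. Apply Theorem \ref{localization} with $\mc{H}_0$ empty and $\mc{H} = \{K_G, \tau\}$. By Lemma \ref{cells}, we get a colimit-preserving functor
\[\Psi : \Mod_{\Sw_G}(\Sp^G) \simeq \mc{M}' \subseteq \mc{M} \xrightarrow{\ol{\tau}} \Sp^G.\]
Lemmas \ref{projection} and \ref{thh} give equivalences
\[\Psi(\Sw_G \ot \Si X) \simeq \Psi K_G(\one[X]) \simeq \tau(\one[X]) \simeq \Si X,\]
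natural in the finite $G$-set $X$. By Lemma \ref{endo}, the composite of $\Psi$ with the free module functor is an equivalence. Passing to right adjoints, we see that the composite of the right adjoint of $\Psi$ with the forgetful functor $\Mod_{\Sw_G}(\Sp^G) \to \Sp^G$ is an equivalence too. So every genuine $G$-spectrum underlies an $\Sw_G$-module, and it is realizable by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{CLMPZ20}
\raggedright

\bibitem[Bar17]{Bar17} C. Barwick. Spectral Mackey functors and equivariant algebraic $K$-theory (I). \emph{Adv. Math.} 304, 2017.

\bibitem[BGS20]{BGS} C. Barwick, S. Glasman and J. Shah. Spectral Mackey functors and equivariant algebraic $K$-theory, II. \emph{Tunisian J. Math.} 2, 2020.

\bibitem[BGT13]{BGT13} A. Blumberg, D. Gepner and G. Tabuada. A universal characterization of higher algebraic $K$-theory. \emph{Geom. Topol.} 17, 2013.

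\bibitem[BGT14]{BGT14} A. Blumberg, D. Gepner and G. Tabuada. Uniqueness of the multiplicative cyclotomic trace. \emph{Adv. Math.} 260, 2014.

\bibitem[BK12]{BK} C. Barwick and D. Kan. Relative categories: another model for the homotopy theory of homotopy theories. \emph{Indag. Math.} 23, 2012.

\bibitem[BM12]{BM} A. Blumberg and M. Mandell. Localization theorems in topological Hochschild homology and topological cyclic homology. \emph{Geom. Topol.} 16, 2012.

\bibitem[Car84]{Car} G. Carlsson. Equivariant stable homotopy and Segal's Burnside ring conjecture. \emph{Ann. of Math.} 120, 1984.

\bibitem[CDH+20]{CDH} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle. Hermitian $K$-theory for stable $\infty$-categories II: Cobordism categories and additivity. arXiv:2009.07224.

\bibitem[Cis19]{Cis} D.-C. Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

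\bibitem[CLMPZ20]{CLMPZ} J. Campbell, J. Lind, C. Malkiewich, K. Ponto and I. Zakharevich. $K$-theory of endomorphisms, the TR-trace, and zeta functions. arXiv:2005.04334.

\bibitem[CMNN20]{CMNN} D. Clausen, A. Mathew, N. Naumann and J. Noel. Descent and vanishing in chromatic algebraic $K$-theory via group actions. arXiv:2011.08233.

\bibitem[Efi25]{Efi} A. Efimov. Rigidity of the category of localizing motives. Preprint, 2025.

\bibitem[Gla16]{Gla} S. Glasman. Day convolution for $\infty$-categories. \emph{Math. Res. Lett.} 23, 2016.

\bibitem[GM24]{GM} B. Guillou and J. P. May. Models of $G$-spectra as presheaves of spectra. \emph{Algebr. Geom. Topol.} 24, 2024.

\bibitem[Gra12]{Gra} D. Grayson. Algebraic $K$-theory via binary complexes. \emph{J. Amer. Math. Soc.} 25, 2012.

\bibitem[HHR16]{HHR} M. Hill, M. Hopkins and D. Ravenel. On the nonexistence of elements of Kervaire invariant one. \emph{Ann. of Math.} 184, 2016.

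\bibitem[HR26]{HR} K. Hilman and M. Ramzi. Equivariant localizing motives and multiplicative norms on algebraic $K$-theory. arXiv:2603.15873.

\bibitem[HSS17]{HSS} M. Hoyois, S. Scherotzke and N. Sibilla. Higher traces, noncommutative motives, and the categorified Chern character. \emph{Adv. Math.} 309, 2017.

\bibitem[KW19]{KW} D. Kasprowski and C. Winges. Algebraic $K$-theory of stable $\infty$-categories via binary complexes. \emph{J. Topol.} 12, 2019.

\bibitem[Len20]{Len} T. Lenz. $G$-global homotopy theory and algebraic $K$-theory. arXiv:2012.12676.

\bibitem[LM12]{LM} A. Lindenstrauss and R. McCarthy. On the Taylor tower of relative $K$-theory. \emph{Geom. Topol.} 16, 2012.

\bibitem[LMMT24]{LMMT} M. Land, A. Mathew, L. Meier and G. Tamme. Purity in chromatically localized algebraic $K$-theory. \emph{J. Amer. Math. Soc.} 37, 2024.

\bibitem[Lur17]{HA} J. Lurie. \emph{Higher Algebra}. 2017.

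\bibitem[Lur]{Ker} J. Lurie. \emph{Kerodon}. kerodon.net.

\bibitem[Mal17]{Mal} C. Malkiewich. Coassembly and the $K$-theory of finite groups. \emph{Adv. Math.} 307, 2017.

\bibitem[Mer17]{Mer} M. Merling. Equivariant algebraic $K$-theory of $G$-rings. \emph{Math. Z.} 285, 2017.

\bibitem[RSW24]{RSW1} M. Ramzi, V. Sosnilo and C. Winges. Every spectrum is the $K$-theory of a stable category. Preprint, 2024.

\bibitem[RSW25]{RSW2} M. Ramzi, V. Sosnilo and C. Winges. Every motive is the motive of a stable $\infty$-category. arXiv:2503.11338.

\bibitem[Ser77]{Ser} J.-P. Serre. \emph{Linear Representations of Finite Groups}. Springer, 1977.

\bibitem[Swa60]{Swa} R. Swan. Induced representations and projective modules. \emph{Ann. of Math.} 71, 1960.

\bibitem[Tho95]{Tho} R. Thomason. Symmetric monoidal categories model all connective spectra. \emph{Theory Appl. Categ.} 1, 1995.

\end{thebibliography}

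\end{document}
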